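# Removing the cut-off from the Coulomb gauge bound state equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quark gap equation and the Bethe–Salpeter equation of a Coulomb gauge Hamiltonian with linear confinement, the Coulomb interaction and the transverse gluon exchange generated by flow equations. The gap equation proposed earlier for this Hamiltonian retains a logarithmic divergence. After subtracting it, we prove that the vacuum and every meson mass converge as $\Lambda\to\infty$, for massless and massive quarks, provided $C_f\alpha_s<12/5\pi$. The limit does not depend on the regulator, and the number $12/5\pi$ cannot be increased. The bare mass runs as a power of $\Lambda$, with an exponent fixed by an elementary equation. The spectrum is real and discrete, and the pion mass vanishes in the chiral limit.

## 1 The cut-off problem. Model and results

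### 1.1 Bound states and the cut-off

*Motivation*

Gubankova [1, 2] used Wegner's flow equations [3] to eliminate the quark–gluon vertex from a confining Coulomb gauge Hamiltonian. Her central claim is that the resulting gap and Bethe–Salpeter equations have cut-off independent solutions. The evidence is power counting and numerical calculation.

*Problems*

First, finiteness of the loop integrals for a given trial function does not imply that the solutions of a nonlinear equation converge. Second, the mass counterterm in [1] is of order $g^2$, whereas the equations sum all orders. Third, the pion of [1] has a mass of 180 MeV in the chiral limit.

### 1.2 Earlier methods

#### 1.2.1 BCS and variational calculations

The BCS vacuum of the Coulomb gauge and its Goldstone pion go back to [4]. A static transverse interaction was included in the random phase approximation (RPA) in [5], and vacuum stability was tested numerically in [6]. Campagnari, Ebadati, Reinhardt and Vastag [7] obtained a different, variational gap equation for massless quarks. Its divergences cancel if the solution is assumed to decay fast enough. These works do not prove convergence of the vacuum or the spectrum.

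#### 1.2.2 Ladder equations and rigorous results

A power-law bare mass and a critical coupling are familiar from ladder QED [8]. Roberts [9] established the existence of solutions of the covariant rainbow gap equation. The Hartree–Fock electron–positron field with only the Coulomb force has the sharp stability threshold $4/\pi$ [10]. A real discrete spectrum is known for certain Salpeter equations with harmonic confinement [11]. We know of no published proof of cut-off removal for the coupled vacuum and meson problem with confinement and transverse gluons.

We borrow three ideas. A positive component of a sphere-valued map can prove its minimality [12]. Nonlocal quadratic forms have ground state representations [13]. A symmetry-preserving bound state kernel is the second variation of the functional whose first variation is the gap equation [14].

### 1.3 Effective energy from flow equations

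Momentum integrals carry the measure $d^3k/(2\pi)^3$ unless another is shown. In integrands a prime denotes the value at $\mathbf q$. Put
$$\mathbf l=\mathbf k-\mathbf q,\qquad x=\hat k\cdot\hat q,\qquad y=(\hat k\cdot\hat l)(\hat q\cdot\hat l),\qquad a=C_f\alpha_s .$$
For Dirac–flavor matrices let $\langle A,B\rangle={\rm tr}\,A^\dagger B/4N_f$ and $|A|^2=\langle A,A\rangle$. We write $(X,Y)=\int\langle X,Y\rangle$ and $\|X\|^2=(X,X)$. The space $L^2_k$ has the norm $\|X\|_k^2=\int k|X|^2$. For an operator or form $A$ we write $A(X,Y)=(X,AY)$ and $A[X]=A(X,X)$.

A translation invariant, color singlet Slater state fills the subspace $\Gamma(\mathbf k)=-1$ of a Hermitian matrix with $\Gamma^2=1$. The free sea is $\Gamma_0=\boldsymbol\alpha\cdot\hat k$, and we set $Q=\Gamma-\Gamma_0$. BCS states have the form
$$\Gamma=s\beta+c\,\Gamma_0,\qquad s=\sin\Phi(k),\quad c=\cos\Phi(k).$$

Take the diagonal Hamiltonian to describe free gluons and the quasiparticles of $\Gamma$, with energy $k$. The $q\bar qg$ vertex $v$ then decays as $e^{-D^2\tau}$ in the flow parameter $\tau$, where $D=k+q+l$. It shifts the vacuum energy by
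$$-\int_0^\infty d\tau\sum 2D|v|^2e^{-2D^2\tau}=-\sum|v|^2/D .$$
We take the spin trace and add the kinetic and instantaneous energies. Up to a constant, the energy density divided by $2N_cN_f$ is
$$-(k\Gamma_0+\mu\beta,\Gamma)+\tfrac12\mathcal L[\Gamma]-\tfrac12\mathcal K[\Gamma].\tag{1}$$
Here $\mu$ is the bare mass, and
$$\mathcal L[X]=\tfrac12\iint L\,|X-X'|^2,\qquad \mathcal KX=\int_q\Big(VX'-\tfrac12W\sum_{i=1,2}\alpha_{(i)}X'\alpha_{(i)}\Big),$$
$$L=\frac{4\pi\sigma}{l^4},\qquad V=\frac{2\pi a}{l^2}\,rr',\qquad W=\frac{4\pi a}{l(k+q+l)}\,rr',\qquad \mu=m(\Lambda)\,r.\tag{2}$$
The $\alpha_{(i)}$ are the two components of $\boldsymbol\alpha$ transverse to $\mathbf l$. The regulator $r=r(k/\Lambda)$ is any $C^1$ function with $0\le r\le1$, $r(0)=1$ and $r(z)+|dr/dz|\le C(1+z)^{-3}$, for example a Gaussian.

We put $K=V+W$. The matrix kernel of $\mathcal K$ has norm at most $K$, and $\mathcal K(f\beta)=(Kf)\beta$ for scalar $f$.

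*The remaining logarithm*

Varying (1) over BCS states gives the gap equation of [1], apart from the regulator and the denominator of $W$. There the denominator has its large-$q$ form $E(q)+l$. With either denominator, at large $q$,
$$V\simeq\frac{2\pi a}{q^2}\Big(1+\frac{2kx}q\Big),\quad W\simeq\frac{2\pi a}{q^2}\Big(1+\frac{3kx}{2q}+\frac{\rm const}{q}\Big),\quad y\simeq x-\frac kq(1-x^2).$$
The angular average of $Vx+Wy$ is therefore $2\pi ak\,q^{-3}(\frac23+\frac12-\frac23)$. Hence
$$\mathcal K\Gamma_0=\Gamma_0\int_q(Vx+Wy)=k\Gamma_0\Big(\frac a{2\pi}\ln\frac\Lambda k+O(1)\Big).\tag{3}$$
The cancellation stated in Eq. (36) of [2] results if the term $3kx/2q$ is dropped. With that term the gap equation of [1] diverges, even in the chiral limit.

The logarithm in (3) is that of the quark field renormalization. Indeed, the probability that the mode $\mathbf k$ takes part in a virtual $q\bar qg$ state is $\int_qW(1+y)/D=(a/2\pi)\ln(\Lambda/k)+O(1)$; compare [7].

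As our renormalization condition, we require that the perturbative interactions leave the energy of a massless quark equal to $k$. This replaces $\mathcal K[\Gamma]$ by $\mathcal K[Q]$. It is the chirally invariant normal ordering of Finger and Mandula [4], applied to $V$ and $W$ only. Together with (1) and (2), it defines the model.

*Renormalized equations*

Using $d^3q=2\pi ql\,dq\,dl/k$, one finds $\int_qL(1-x)=\rho$, where $\rho=2\sigma/\pi k$. Thus $\mathcal L\Gamma_0=\rho\Gamma_0$. Also $\langle\Gamma_0,Q\rangle=-|Q|^2/2$. The energy relative to the free sea is therefore
$$\tfrac12(k-\mathcal K+\mathcal L-\rho)[Q]-(\mu\beta,Q).\tag{4}$$
For $a<12/5\pi$, the equation $(k-K)b=\mu$ has a unique solution $b\in L^2_k$ (Section 2.1). Up to a constant, (4) equals
$$E[\Gamma]=\tfrac12(k-\mathcal K)[Q-b\beta]+\tfrac12(\mathcal L-\rho)[Q].\tag{5}$$
A state is *admissible* if $Q-b\beta\in L^2_k$ and $\mathcal L[Q]<\infty$. A ground state is a minimizer of $E$ among all admissible states.

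As shown in Section 2.2, the gap equation is
$$(\mathcal L+\varepsilon)\Gamma=F,\qquad F=k\Gamma_0+\mu\beta+\mathcal KQ,\tag{6}$$
where the scalar $\varepsilon(k)$ is the infrared-subtracted quark energy.

The time-dependent Hartree–Fock equation is $i\dot\Gamma=[F-\mathcal L\Gamma,\Gamma]$. Linearizing it around a solution of (6) gives the Bethe–Salpeter (RPA) equation in the rest frame:
$$2H(T,X)=M\,(T,\Gamma X)\quad\text{for all }T,\qquad H=\mathcal L+\varepsilon-\mathcal K.\tag{7}$$
Here $T$ and $X$ anticommute with $\Gamma$ and lie in the form domain specified in Section 2.4. The components $\Gamma X=\pm X$ are the forward and backward amplitudes.

**Summary I**

For $0<a<12/5\pi$, define $\gamma=1-\nu$, where $\nu\in(0,1)$ is the unique root of
$$\frac1a=\frac{\tan(\pi\nu/2)}{2\nu}+\frac1{\nu\sin\pi\nu}-\frac1{\pi\nu^2}.\tag{8}$$
The theory at $\Lambda=\infty$, with renormalized mass parameter $m\ge0$, is defined by (5)–(7) with $r=1$, $\mu=0$ and $b=mk^{-1-\gamma}$.

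**Theorem.** *Let $\sigma>0$. For $0<a<12/5\pi$ there is a constant $Z>0$, depending only on $a$ and $r$, such that statements 1)–3) hold with*
$$m(\Lambda)=Z\,m\,\Lambda^{-\gamma}.\tag{9}$$

*1) For all $m\ge0$ and $\Lambda\le\infty$ there is a BCS ground state with $s>0$. For $m>0$ it is the only ground state. For $m=0$ the ground states are exactly its chiral rotations.*

*2) On this state, the spectrum of (7) consists of real eigenvalues $\pm M_i$ with $0\le M_1\le M_2\le\dots\to\infty$. For $m>0$ all $M_i$ are positive. For $m=0$ exactly $N_f^2$ of them vanish.*

*3) Let $\Lambda_n\to\infty$ and $m_n\to m$, where $\Lambda_n=\infty$ is allowed. Then these BCS ground states and their meson masses converge to those of the theory $(\infty,m)$:*
$$\|(Q_n-b_n\beta)-(Q-b\beta)\|_k^2+\mathcal L[\Gamma_n-\Gamma]\to0,\qquad M_i^{(n)}\to M_i\ \text{ for every }i.\tag{10}$$

*4) For $a>12/5\pi$ and $\mu=0$, the infimum of (4) is at most $-C\Lambda^4$ for large $\Lambda$, with $C>0$.*

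For three colors the threshold is $\alpha_s=9/5\pi\approx0.573$. The value $\alpha_s=0.4$ used in [1] lies below it.

## 2 Renormalization of the gap and Bethe–Salpeter equations

### 2.1 Critical coupling and running mass

Without the regulator, $Kk^{-1-z}=\lambda(z)k^{-z}$ for $0<z<2$. Integration over $l$ gives
$$\lambda(z)=\frac a\pi\int_0^\infty dq\,q^{-z}\Big[\frac12\ln\frac{1+q}{|1-q|}+\ln\frac{1+q}{\max(1,q)}\Big].$$
Substitute $q\to1/q$ for $q>1$ and expand the logarithms. With $\nu=1-z$,
$$\lambda=\frac{2a}\pi\Big[\sum_{n\ \rm odd}\frac1{n^2-\nu^2}+\sum_{n\ge1}\frac{(-1)^{n+1}}{n^2-\nu^2}\Big].$$
This is $a$ times the right side of (8).

The integral shows that $\lambda$ is strictly convex and symmetric about $z=1$. On $(0,1]$ it decreases from $+\infty$ to
$$\theta=\lambda(1)=\frac{\pi a}4+\frac{\pi a}6=\frac{5\pi a}{12}.$$
So $\lambda(\gamma)=1$ has exactly one root in $(0,1)$ when $\theta<1$. Schur's test with the weight $k^{-2}$ gives, for every $\Lambda\le\infty$,
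$$|\mathcal K(X,Y)|\le\iint K|X||Y'|\le\theta\|X\|_k\|Y\|_k.\tag{11}$$

*Proof of statement 4).* Truncating $k^{-2}$ smoothly to a long interval of $\ln k$ makes the unregulated ratio $K[f]/\|f\|_k^2$ arbitrarily close to $\theta$. By scale invariance we may move the support to the region where $r$ is close to 1. Thus, for $\theta>1$, some smooth compactly supported $f$ has $(k-K)[f]<0$ at $\Lambda=1$.

Take $s=tf(k/\Lambda)$ and $c=\sqrt{1-s^2}$. Then (4) equals
$$\Lambda^4\big(\tfrac12t^2(k-K)[f]+O(t^4)\big)+O(\sigma\Lambda^2),$$
and a small fixed $t$ gives the claim. ∎

From now on $\theta<1$. By (11), $(k-K)b=\mu$ has a unique solution in $L^2_k$ for finite $\Lambda$.

**Lemma 1.** *There is $Z>0$ such that, with (9), $b\ge0$ and $b+k|\nabla b|\le Cmk^{-1-\gamma}$ uniformly in $\Lambda$. Moreover $b\to mk^{-1-\gamma}$ pointwise as $\Lambda\to\infty$.*

*Proof.* Put $t=\ln(k/\Lambda)$ and $b=Zmk^{-1-\gamma}p(t)$, and regard $r$ as a function of $t$. The equation for $b$ becomes independent of $\Lambda$:
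$$p=re^{\gamma t}+rP(rp).\tag{12}$$
Here $P$ is a positive convolution operator with $Pe^{zt}=\lambda(\gamma-z)e^{zt}$. It is the transition operator of a random walk whose step has a density and positive mean $-d\lambda/dz|_\gamma$.

We use the renewal theorem [15] in the following form. For such a walk, if $f$ is continuous and $|f|\le Ce^{-\kappa|t|}$ with $\kappa>0$, then $Uf=\sum_{n\ge0}P^nf$ is bounded and has a limit as $t\to-\infty$. Also, by the law of large numbers, $P^nf\to0$ pointwise whenever $f$ is bounded and vanishes at $+\infty$.

Fix $0<2\kappa<\gamma$. Then $Pe^{-\kappa|t|}\le Ce^{-\kappa|t|}$, $|dr/dt|\le Ce^{-\kappa|t|}$ and $1-r\le C\min(e^{\kappa t},e^{2\kappa t})$.

Iterate (12) from $p_0=0$. The iterates increase to a solution $p\le U(re^{\gamma t})\le C$. They also obey
$$|dp_{n+1}/dt|\le Ce^{-\kappa|t|}+P|dp_n/dt| .$$
Their derivatives are therefore bounded by $CUe^{-\kappa|t|}$, so $p$ is Lipschitz.

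By (12), $p\le r(e^{\gamma t}+C)$, which gives $b\in L^2_k$. Also by (12), $f=p-Pp$ satisfies $|f|\le Ce^{-\kappa|t|}$. Hence $p=Uf$, and $p(-\infty)$ exists.

It remains to show that this limit is positive. Choose $t_1$ with $r\ge\frac12$ for $t\le t_1$, and let $v=(1+e^{\kappa t})\mathbb 1_{t<t_1}$. For $t<t_1$,
$$rP(rv)\ge1+\lambda(\gamma-\kappa)e^{\kappa t}-Ce^{2\kappa t}.$$
Since $\lambda(\gamma-\kappa)>1$, this exceeds $v$ for $t$ below some $t_0$. On $[t_0,t_1]$ we have $\delta v\le re^{\gamma t}$ for small $\delta>0$. Thus $\delta v$ is a subsolution of (12), and iteration gives $\delta v\le p+\delta P^nv\to p$. So $p(-\infty)\ge\delta$, and we set $Z=1/p(-\infty)$. ∎

### 2.2 Gap equation

Write $d_X=\frac12\int_qL|X-X'|^2$, so that $\mathcal L[X]=\int d_X$ and $d_{\Gamma_0}=\rho$. Since $\mathcal L=\frac\sigma2|\nabla_{\mathbf k}|$, this form is a multiple of the squared $H^{1/2}$ seminorm. Kato's inequality [16] reads
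$$\int|X|^2/k\le(\pi/\sigma)\,\mathcal L[X],\qquad X\in H^{1/2}.$$

Equations are tested against the class $\mathcal C$ of bounded, compactly supported $H^{1/2}$ functions. Bounded functions with locally integrable $d_X$, such as $\Gamma$, $s$ and $c$, multiply $\mathcal C$ into itself and can be paired with $\mathcal C$ through $\mathcal L$.

Let $\chi_R=\chi(k/R)$ be smooth with values in $[0,1]$, equal to 1 for $k\le R$ and to 0 for $k\ge2R$. Then $d_{\chi_R}\le C/R$.

#### 2.2.1 Existence

Put $\bar b=(1-\chi_1)b$ and $\xi=1+\min(k,q)$. Lemma 1 gives
$$|\bar b-\bar b'|\le C\xi^{-1-\gamma}\min(1,l/\xi).\tag{13}$$
The square of this bound is integrable against $L$. Also $\bar b^2\in L^2_k$ and $\int\rho\bar b^2<\infty$. Hence the BCS state with $\Phi=\bar b$ is admissible.

Use $|Q|\le2$ for $k<R$, and $|Q|\le b+|Q-b\beta|$ for $k>R$. With (11) this gives
$$2E\ge\tfrac12(1-\theta)\|Q-b\beta\|_k^2+\mathcal L[Q]-C.\tag{14}$$
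On sets of bounded energy it also gives $\int_{k>R}\rho|Q|^2\le CR^{-2\gamma}$.

By Rellich's theorem, a minimizing sequence of BCS states has a subsequence converging almost everywhere. The $\rho$ term of (5) converges along it, and the other two terms are weakly lower semicontinuous. So $E$ has a minimizer among BCS states.

We may take $s\ge0$. Indeed, write $s=s_+-s_-$ and note that $s_-\le|s-b|$. Replacing $s$ by $|s|$ does not increase $\mathcal L[Q]$. It changes $(k-\mathcal K)[Q-b\beta]$ by $-4\int\mu s_--4K(s_-,s_+)\le0$.

The first variation of $E$ in a Hermitian direction $T\in\mathcal C$ is
$$dE(T)=\mathcal L(T,\Gamma)+(T,(k-\rho)\Gamma-F).$$
It vanishes for $T=\zeta\,(c\beta-s\Gamma_0)$ with radial $\zeta\in\mathcal C$. Also $\mathcal L(\zeta\Gamma,\Gamma)=\int\zeta d_\Gamma$. Hence (6) holds against $\zeta_1\beta+\zeta_2\Gamma_0$ for radial $\zeta_1,\zeta_2$, with
$$\varepsilon=\langle\Gamma,F\rangle-d_\Gamma\in L^1_{\rm loc}.$$
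Only the $\beta$ and $\boldsymbol\alpha$ components of a test function enter (6), and averaging over rotations brings them to this form. So (6) holds against all of $\mathcal C$.

By Lemma 1, $Q\in L^\infty\cap L^p$ for some $p<3$. Since $K\le4\pi a/l^2$, Hölder's inequality shows that $\mathcal KQ$ is bounded. Thus $\varepsilon\le k+C$. The components of (6) along $\beta$ and $\Gamma_0$ are
$$(\mathcal L+\varepsilon)s=\mu+Ks\ge0,\tag{15}$$
$$(\mathcal L+\varepsilon)c=k+\langle\Gamma_0,\mathcal KQ\rangle-\int_qL(1-x)c'\ \ge\ k-C-\rho.\tag{16}$$

#### 2.2.2 Positivity

**Lemma 2.** *On every ball $k\le R$, one has $s\ge\delta_R>0$.*

*Proof.* We first show that $s\not\equiv0$. For $m>0$ and finite $\Lambda$ this follows from (15). For $m>0$ and $\Lambda=\infty$ it follows from $s-b\in L^2_k$ and $b\notin L^2_k$.

For $m=0$, take $f=e^{-k^2/2k_0^2}$. Then
$$(k+\mathcal L-\rho)[f]=\frac2{\sqrt\pi}\Big[k_0-\Big(\frac2\pi-\frac12\Big)\frac\sigma{k_0}\Big]\|f\|^2,$$
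which is negative for small $k_0$. Since $K[f]\ge0$, the trial state $s=tf$ with small $t$ shows that the minimum is negative.

If $s\equiv0$, then $u=1-c$ is integrable, nonzero, and takes only the values 0 and 2. The function $g(\mathbf h)=\int|u(\mathbf k+\mathbf h)-u(\mathbf k)|$ is subadditive and has a positive limit at infinity. Hence $g\ge{\rm const}\cdot h$ for small $h$. This gives $\mathcal L[u]\propto\int g\,h^{-4}d^3h=\infty$, which contradicts $u=|Q|^2/2$ and $\mathcal L[Q]<\infty$.

Now test (15) with $f=(\delta\chi_R-s)_+$. Write $s=\delta\chi_R-f+g$, where $fg=0$ and $g\ge(s-\delta)_+$. Using $\varepsilon\le k+C$ and the boundedness of $\mathcal L\chi_R$,
$$0\le C_R\,\delta\int f-\iint L\,f\,(s'-\delta)_+ .$$
For small $\delta$, $\int_qL\,(s'-\delta)_+$ is bounded below on $k\le2R$ by a positive constant independent of $\delta$. So $f=0$ for small $\delta$. ∎

#### 2.2.3 Stability and uniqueness

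For a positive scalar $w$ one has the identity
$$|wY-w'Y'|^2=ww'|Y-Y'|^2+(w-w')(w|Y|^2-w'|Y'|^2).$$
Let $w$ be a linear combination of $s$ and $c$ that is locally bounded below by a positive constant, and let $(\mathcal L+\varepsilon)w=G$. Testing this equation with $|X|^2/w$ gives, for $X\in\mathcal C$,
$$(\mathcal L+\varepsilon)[X]=\frac12\iint Lww'\Big|\frac Xw-\frac{X'}{w'}\Big|^2+\int\frac Gw|X|^2.\tag{17}$$

Take $w=s$ and $Y=X/s$. By (15), the term $\int(Ks/s)|X|^2$ completes $-\mathcal K[X]$ to a sum of squares:
$$H[X]=\frac12\iint ss'\Big\{(L+V)|Y-Y'|^2+\frac W2\sum_{i=1,2}\big|Y+\alpha_{(i)}Y'\alpha_{(i)}\big|^2\Big\}+\int\mu s|Y|^2.\tag{18}$$
For general $X$ we define $H[X]\in[0,\infty]$ by (18).

Let $\Gamma+X$ be any admissible state. Then $X$ is bounded, $X\in L^2$, and $\langle X,\Gamma\rangle=-|X|^2/2$. Since $E$ is quadratic,
$$E[\Gamma+X]-E[\Gamma]=dE(X)+\tfrac12(k-\mathcal K+\mathcal L-\rho)[X].$$
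By (6), $dE(T)=\int(k-\rho-\varepsilon)\langle T,\Gamma\rangle$ on $\mathcal C$. Therefore
$$dE(\chi_R^2X)+\tfrac12(k-\mathcal K+\mathcal L-\rho)[\chi_RX]=\tfrac12H[\chi_RX].$$
Both $\chi_RX$ and $\chi_R^2X$ tend to $X$ in the norm $(\|\cdot\|_k^2+\mathcal L)^{1/2}$, in which the left side is continuous. Fatou's lemma gives
$$E[\Gamma+X]-E[\Gamma]\ge\tfrac12H[X]\ge0.$$
So $\Gamma$ is a ground state, and any other ground state has $X=sY$ with constant $Y$.

If $m>0$, then $Y=0$. For finite $\Lambda$ this is forced by the last term of (18), and for $\Lambda=\infty$ by $s\notin L^2_k$.

If $m=0$, put $\tilde\beta=\beta+Y$. The even and odd parts in $\hat k$ of $(s\tilde\beta+c\Gamma_0)^2=1$ give $\tilde\beta^2=1$ and $\{\tilde\beta,\boldsymbol\alpha\}=0$. In the chiral basis, $\tilde\beta$ is then off-diagonal with blocks $U$ and $U^\dagger$, where $U\in U(N_f)$. These states are the chiral rotations of $\Gamma$, and they all have the same energy. This proves statement 1). ∎

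### 2.3 Convergence of the vacuum

Let $(\Lambda_n,m_n)\to(\infty,m)$, and let $\Gamma$, with angle $\Phi$, be the ground state of the limit theory. For $m>0$ it is not admissible at finite cut-off, so we first adjust its tail.

Let $\tilde\Gamma_n$ have the angle $\Phi+h_n$, where $h_n=\bar b_n-\bar b$. By Lemma 1, $h_n\to0$ pointwise and $|h_n|\le C(1+k)^{-1-\gamma}$. By (13) and dominated convergence, $\mathcal L[h_n]\to0$. The addition formulas give
$$|\tilde\Gamma_n-\Gamma-h_n\beta|\le C(h_n^2+|Q||h_n|),\qquad \mathcal L[\tilde\Gamma_n-\Gamma]\le C\mathcal L[h_n]+C\int h_n^2(\rho+d_Q).$$
By dominated convergence, the first bound tends to zero in $L^2_k$ and the second tends to zero. Also $\chi_1(b_n-b)\to0$ in $L^2_k$. So $\tilde\Gamma_n$ is admissible for the $n$-th problem and converges to $\Gamma$ in the sense of (10).

For fixed $X\in L^2_k$, (11) and dominated convergence give
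$$\sup_{\|T\|_k\le1}|(\mathcal K_n-\mathcal K)(T,X)|\to0.\tag{19}$$
Consequently $E_n[\Gamma_n]\le E_n[\tilde\Gamma_n]\to E[\Gamma]$.

By (14), any subsequence of $\Gamma_n$ has a further subsequence converging almost everywhere to an admissible BCS state $\Gamma_*$ with $s_*\ge0$. Along it,
$$\Delta_n=(Q_n-b_n\beta)-(Q_*-b\beta)$$
tends weakly to zero in $L^2_k$. Expanding the quadratic forms and using (11) and (19),
$$E_n[\Gamma_n]\ge E[\Gamma_*]+\tfrac12(1-\theta)\|\Delta_n\|_k^2+\tfrac12\mathcal L[\Gamma_n-\Gamma_*]+o(1).$$
Thus $\Gamma_*$ is a ground state and both error terms tend to zero. Statement 1) and $s_*\ge0$ give $\Gamma_*=\Gamma$. This proves the first half of (10).

It follows that $Q_n\to Q$ in $L^p$ for all $p$ near 3, so $\mathcal K_nQ_n\to\mathcal KQ$ pointwise and boundedly. Also $d_{\Gamma_n}\to d_\Gamma$ in $L^1_{\rm loc}$. Hence
$$\varepsilon_n\to\varepsilon\quad\text{in }L^1_{\rm loc},\tag{20}$$
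and the constants in (16) and Lemma 2 are uniform in $n$. Below we pass to subsequences with $\Gamma_n\to\Gamma$ almost everywhere. This is harmless because all limits are unique.

**Summary II**

1) The vacuum converges with the counterterm (9). The bare mass disappears from the gap equation and survives as the boundary condition $s-mk^{-1-\gamma}\in L^2_k$. Different values of $m$ give different vacua.

2) The stability form (18) is a sum of squares in all spin and flavor channels, including the transverse gluon term.

### 2.4 Bethe–Salpeter equation

#### 2.4.1 A bound uniform in the cut-off

The form domain is $\mathcal D=\{X\in L^2\cap L^2_k:H[X]<\infty\}$, with squared norm $H[X]+\|X\|^2+\|X\|_k^2$.

Every $X\in\mathcal D$ is a limit of elements of $\mathcal C$ obtained by multiplying $X$ by scalar functions. To see this, first replace $Y$ by $Y\min(1,N/|Y|)$. This does not increase any square in (18), so it converges as $N\to\infty$ by dominated convergence. Then multiply by $\chi_R$. The error is bounded by a tail of (18) plus a multiple of
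$$\iint(L+K)(\chi_R-\chi_R')^2|X||X'| .$$
This tends to zero by $d_{\chi_R}\le C/R$ and (11). The approximants lie in $\mathcal C$ by Lemma 2.

**Lemma 3.** *There is $N$ such that $w=c+(N+1)s$ lies between two positive constants and*
$$\mathcal L[X/w]+\|X\|_k^2\le C\,(H[X]+\|X\|^2),\qquad X\in\mathcal D.\tag{21}$$
*All constants are uniform along the sequences of statement 3).*

*Proof.* Choose $R_0$ so that the right side of (16) is at least 1 for $k\ge R_0$. Put $N=1/\delta_{R_0}$ and $v=c+Ns$. The negative part $f=v_-$ vanishes for $k\le R_0$, and $f\le1-c\in L^2$.

Test the equation for $v$ with $\chi_R^2f$. By (15) and (17), $\mathcal L+\varepsilon\ge0$ on $\mathcal C$, so
$$\int\chi_R^2f\le-(\mathcal L+\varepsilon)[\chi_Rf]+\tfrac12\iint L(\chi_R-\chi_R')^2ff'\le\frac CR\|f\|^2 .$$
Hence $v\ge0$. Where $c\ge0$, we have $w\ge c+s\ge1$. Where $c<0$, we have $|c|\le Ns$ and therefore $w\ge s\ge w_0$, with $w_0=(1+N^2)^{-1/2}$.

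By density and Fatou's lemma it suffices to prove (21) on $\mathcal C$. Fix $\theta<\theta_1<1$ and let $B=\{w>1/\theta_1\}$. Equations (11) and (15)–(17) give
$$w_0^2\,\mathcal L[X/w]+(\theta_1-\theta)\|X\|_k^2\le H[X]+C\|X\|^2+C\int_{k<1}\frac{|X|^2}k+\int_Bk|X|^2.\tag{22}$$

For the third term, apply Kato's inequality to $\chi_1X/s$. By (18) and Lemma 2, that term is at most $C(H[X]+\|X\|^2)$.

For the last term, note that $s\ge2\eta$ on $B$ for a fixed $\eta>0$. So $|s-b|\ge\eta$ on $B$ at large $k$. The set $B$ is rotation invariant, and a unit cube $I$ at distance $R$ meets a fraction $O(R^{-2})$ of each sphere. Therefore
$$\int_{I\cap B}k^3\le C\eta^{-2}\int_{k>R-2}k|s-b|^2 .$$
This tends to zero as $R\to\infty$, uniformly in $n$ by the first half of (10).

Apply Hölder's inequality and the embedding $H^{1/2}(I)\subset L^3(I)$ on each cube, and sum over cubes. For any $\delta>0$ this gives
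$$\int_Bk|X|^2\le\delta\,\mathcal L[X/w]+C_\delta\|X\|^2.$$
Taking $\delta<w_0^2$ in (22) proves (21). ∎

By (21), Fatou's lemma and Rellich's theorem, $H$ is a closed form and $\mathcal D$ is compactly embedded in $L^2$. The same argument along a sequence gives the following property.

**(C)** *If $H_n[X_n]+\|X_n\|^2$ is bounded, a subsequence converges in $L^2$ to some $X\in\mathcal D$, and $H[X]\le\liminf H_n[X_n]$ along it.*

#### 2.4.2 Meson spectrum and the pion

Let $\mathcal T$ be the subspace of $L^2$ that anticommutes with $\Gamma$. Left multiplication by $\Gamma$ is a self-adjoint involution of $\mathcal T$. Let $\mathcal N$ be the kernel of $H$ in $\mathcal D\cap\mathcal T$.

By (18), $\mathcal N=0$ for $m>0$. For $m=0$, a zero mode is $sY$ with a constant $Y$ that anticommutes with $\beta$ and $\boldsymbol\alpha$. Every such $Y$ annihilates all the squares in (18). Thus
$$\mathcal N=\{\,i\,s\,\beta\gamma_5\otimes\tau\,\},\qquad\dim\mathcal N=N_f^2,\tag{23}$$
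where $\tau$ is any flavor matrix. These are the pseudoscalar Goldstone modes. The flavor singlet is among them because the model has no anomaly. Taking the Dirac trace shows that $\Gamma\mathcal N\perp\mathcal N$.

A solution of (7) satisfies $2H[X]=M(X,\Gamma X)$. If $H[X]=0$, then $X\in\mathcal N$ and $M=0$. Otherwise $M$ is real and nonzero, and $(X,\Gamma X)\ne0$, which excludes a Jordan chain.

At $M=0$ every chain has length exactly two. Indeed, for $0\ne X_0\in\mathcal N$ the equation $2HX_1=\Gamma X_0$ is solvable in $\mathcal T$. The next equation is not, because $(X_0,\Gamma X_1)=2H[X_1]>0$.

For $f\in L^2$, define $Sf\in\mathcal D\cap\mathcal T$ by
$$2H(T,Sf)-i(T,\Gamma Sf)=(T,\Gamma f),\qquad T\in\mathcal D\cap\mathcal T.\tag{24}$$
Since $M=i$ is not an eigenvalue, the Fredholm alternative shows that $S$ exists and is compact. Its nonzero eigenvalues are $1/(M-i)$, so the spectrum of (7) is discrete. The map $X\to X^\dagger$ sends $M$ to $-M$.

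It remains to show that there are infinitely many eigenvalues. Restrict the form $H$ to the orthogonal complement of $\mathcal N+\Gamma\mathcal N$ in $\mathcal T$. This subspace is infinite dimensional and invariant under $\Gamma$. On it, $H^{-1/2}\Gamma H^{-1/2}$ is compact, self-adjoint and injective, so it has infinitely many eigenvalues $2/M$.

Each eigenvector gives an $X$ with $2HX-M\Gamma X=X_a+\Gamma X_b$, where $X_a,X_b\in\mathcal N$. Testing with $\mathcal N$ shows that $X_a=0$. Then $X+X_b/M$ solves (7). This proves statement 2). ∎

#### 2.4.3 Convergence of the masses

For $T\in\mathcal C\cap\mathcal T$, put $T_n=\frac12(T-\Gamma_nT\Gamma_n)\in\mathcal T_n$. These functions have a common bound and a common compact support. They converge to $T$ in $H^{1/2}$, by the first half of (10) and the product estimate
$$\mathcal L[AB]\le C\int(|A|^2d_B+|B|^2d_A).$$
Equations (19) and (20) then give $H_n[T_n]\to H[T]$.

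Suppose $X_n\to X$ with $H_n[X_n]$ bounded. Applying (C) to $T_n+zX_n$ gives
$$\liminf\ 2\,{\rm Re}\;z\,\big(H_n(T_n,X_n)-H(T,X)\big)\ge-C|z|^2$$
for every complex $z$. Letting $z\to0$ along each direction,
$$H_n(T_n,X_n)\to H(T,X).\tag{25}$$

Now let $f_n\to f$ weakly and put $X_n=S_nf_n$. The real part of (24) gives $2H_n[X_n]\le\|X_n\|\|f_n\|$.

If $\|X_n\|$ is bounded, (C) and (25) show that every subsequence has a strong limit point solving (24) for $T\in\mathcal C\cap\mathcal T$. By density, that limit is $Sf$. If $\|X_n\|$ were unbounded, the same argument applied to $X_n/\|X_n\|$ would give a solution of (7) with $M=i$, which is impossible. So $S_nf_n\to Sf$ strongly.

Since $S$ is compact, this implies $\|S_n-S\|\to0$. Isolated eigenvalues are continuous under norm convergence when counted with algebraic multiplicity [16]. A zero of algebraic multiplicity $2N_f^2$ accounts for $N_f^2$ pairs $\pm M_i$. Hence $M_i^{(n)}\to M_i$ for every $i$, which completes statement 3). ∎

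**Summary III**

1) Every meson mass has a regulator independent limit. Rotations, parity and vector flavor transformations commute with $S_n$, so this also holds in each channel separately.

2) The limits $m\to0$ and $\Lambda\to\infty$ commute. In the chiral limit the pion is exactly massless, while the $\rho$ and all other mesons outside (23) have finite positive masses.

## 3 Conclusions

We have replaced the numerical claim of cut-off independence in the quark sector of [1] by a theorem for corrected equations. The corrections are the symmetric denominator in (2), the subtraction of (3), the running mass (9), and a Bethe–Salpeter kernel derived from the same energy as the gap equation. Transverse gluons lower the Coulomb threshold $4/\pi$ of [10] to $12/5\pi$, and confinement does not shift it.

At weak coupling, (8) gives $\gamma=2a/\pi+O(a^2)$. This exceeds the one-loop QCD exponent $3a/2\pi$ by the field exponent $a/2\pi$ of (3).

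The QCD value can be built in without changing the proofs. Statements 1)–3) use only that the unregulated $V$ and $W$ are positive, symmetric functions of $k$, $q$ and $x$, homogeneous of degree $-2$ and bounded by $C/l^2$, with $\lambda(1)<1$ and a root $\gamma\in(0,1)$. Multiplying both kernels by $[\min(k,q)/\max(k,q)]^{a/2\pi}$ moves the pole of $\lambda$ to $z=-a/2\pi$. For small $a$, statements 1)–3) then hold with $\gamma=3a/2\pi+O(a^2)$.

The results concern translation invariant mean field states and the rest frame RPA of the model in Section 1.3. They do not control higher orders of the flow, and they are not statements about full QCD. The endpoint $a=12/5\pi$ and the glueball equations of [1] are not treated.

**References**

[1] E. Gubankova, *Solving QCD Hamiltonian for bound states*, hep-ph/0201115.

[2] E. Gubankova, *Flow equations for chiral problem in QCD*, hep-ph/0112213.

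[3] F. Wegner, Ann. Phys. (Leipzig) **3** (1994) 77.

[4] J. R. Finger, J. E. Mandula, Nucl. Phys. B **199** (1982) 168; A. Le Yaouanc, L. Oliver, O. Pène, J.-C. Raynal, Phys. Rev. D **29** (1984) 1233; S. L. Adler, A. C. Davis, Nucl. Phys. B **244** (1984) 469.

[5] F. J. Llanes-Estrada, S. R. Cotanch, A. P. Szczepaniak, E. S. Swanson, Phys. Rev. C **70** (2004) 035202.

[6] E. Garnacho-Velasco et al., arXiv:2404.14898.

[7] D. R. Campagnari, E. Ebadati, H. Reinhardt, P. Vastag, arXiv:1608.06820.

[8] K. Johnson, M. Baker, R. Willey, Phys. Rev. **136** (1964) B1111; T. Maskawa, H. Nakajima, Prog. Theor. Phys. **52** (1974) 1326; V. A. Miransky, Nuovo Cim. A **90** (1985) 149.

[9] A. Roberts, arXiv:2601.11752.

[10] V. Bach, J.-M. Barbaroux, B. Helffer, H. Siedentop, Commun. Math. Phys. **201** (1999) 445; D. Hundertmark, N. Röhrl, H. Siedentop, Commun. Math. Phys. **211** (2000) 629.

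[11] W. Lucha, F. F. Schöberl, arXiv:0810.5500.

[12] E. Sandier, I. Shafrir, Calc. Var. **2** (1994) 113; R. Ignat, L. Nguyen, V. Slastikov, A. Zarnescu, arXiv:1708.05040.

[13] R. L. Frank, E. H. Lieb, R. Seiringer, J. Amer. Math. Soc. **21** (2008) 925.

[14] D. J. Thouless, Nucl. Phys. **21** (1960) 225; H. J. Munczek, Phys. Rev. D **52** (1995) 4736.

[15] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Section XI.9.

[16] T. Kato, *Perturbation Theory for Linear Operators*, Sections IV.3 and V.5.
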